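\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\on}{\operatorname}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\B}{{\mathfrak b}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\DD}{{\mathfrak D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\LBA}{{\on{LBA}}}
\newcommand{\id}{{\on{id}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bvp}{\bar\varphi}
\newcommand{\act}{\triangleright}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[Quantization commutes with duals and doubles]
{A short proof that quantization functors of Lie bialgebras
commute with duals and doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Geer proved, at the level of props, that the Etingof--Kazhdan
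quantization functors commute with duality and with the Drinfeld double.
We give a short proof, which applies to every quantization functor.
The quantization of a double is the product of two sub-bialgebras acting on
each other. By adjoining a free variable we show that these actions are inner.
The map which implements them gives both isomorphisms at once.
\end{abstract}

\maketitle

The ground field $\kk$ has characteristic zero, and all categories and
functors are $\kk$-linear.

\section*{Introduction}

Etingof and Kazhdan \cite{EK1,EK2} attached to each Drinfeld associator $\Phi$
a quantization functor $Q_\Phi$. This is a bialgebra structure on the symmetric
algebra of a Lie bialgebra $\A$, given by universal formulas whose diagrams
have no oriented cycles. For finite dimensional $\A$, they showed that $Q_\Phi$
commutes with $\A\mapsto\A^{*cop}$ and with the double $\A\mapsto\DD(\A)$, by an
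argument which does use cycles.

Enriquez and Geer \cite{EG} obtained these isomorphisms at the level of props,
so that they apply in infinite dimensions. Their Theorem 2.1 describes the
behavior of $Q_\Phi$ under the dihedral group generated by $op$, $cop$ and $*$.
Their Theorem 3.1 says that a quantization functor which commutes with $*cop$
commutes with doubles. The first theorem rests on the uniqueness, up to gauge,
of a universal twist killing $\Phi$. The second rests on dequantization,
on normal forms in the props of bialgebras and of Lie bialgebras, on an
injectivity result from \cite{EH}, and on the classification of universal
derivations. Later accounts such as \cite{ATL} refer to \cite{EG} for these
theorems, and we know of no other proof of the propic statements.

We prove directly that every quantization functor $Q$ satisfies
$$
Q(\A^{*cop})\simeq Q(\A)^{*cop},\qquad Q(\DD(\A))\simeq D(Q(\A))
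$$
at the level of props (Theorem \ref{thm:main}). None of the above tools is
needed; the only structure theorem we use is the Poincar\'e--Birkhoff--Witt
(PBW) theorem. The generality itself is not new: \cite{EG} remarks, without
giving the proof, that it can be derived from \cite{En1}.

The argument runs as follows. Put $H=Q(\A)$, and define a bialgebra $K$ by
$Q(\A^{*cop})=K^{*cop}$. Then $Q(\DD(\A))=H\otimes K^*$. The rule for commuting
the two factors amounts to an action $\act$ of $H$ on $K$ and a coaction of $K$
on $H$, linked by one identity. Being universal, the action still makes sense
after a free generator $y$ is adjoined to $\A$. Then $h\act y$ is a sum of terms
$uyv$ with $u,v\in K$, and we put $\vp(h)=\sum u\,\ve(v)$. The linking identity
shows that both the action and the coaction are conjugation by $\vp$. Hence
$\vp:H\to K$ is a bialgebra isomorphism, and the commutation rule is Drinfeld's.

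Several ideas come from elsewhere. That a universal structure containing both
halves of the double must be rigid is the guiding idea of \cite[Section 3]{EG},
where it is applied to Lie bialgebras once duality is known. The actions
attached to a factorized bialgebra are those of Majid's double cross product
\cite[Section 7.2]{Ma}. Adjoining a free variable to show that a functorial
operation is inner is Bergman's device \cite{Be}, and quantization functors
were tested on free Lie algebras in \cite{En1}.

Section 1 fixes the language, and Sections 2 and 3 contain the proof. In
Section 4 we deduce the full dihedral statement and the strict form of duality.

\section{Reminders on props and quantization functors}

\subsection{The category $\cL$}

The prop $\LBA$ is the symmetric monoidal category freely generated by a Lie
bialgebra $(\A,\mu,\delta)$. A morphism $\A^{\otimes m}\to\A^{\otimes n}$ is a
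linear combination of oriented graphs without oriented cycles. The
\emph{degree} of a graph is its number of vertices. If it has $i$ brackets and
$j$ cobrackets, then $n-m=j-i$. We will use three evident facts.
\begin{itemize}
\item[(G1)] A nonempty graph has at least one input and at least one output.
\item[(G2)] For given $m$ and $j$ there are finitely many graphs.
\item[(G3)] The graphs with $j=0$ and $m\le2$ are the permutations and
$\pm\mu$, and $\mu\neq0$.
\end{itemize}

Let $\cL$ be the following completion of $\LBA$ (it is ${\bf LBA}$ in
\cite{EG}). An object is a formal sum $X=\bigoplus_{n\ge0}X_n$, where the part
$X_n$ of \emph{weight} $n$ is a Schur functor of degree $n$ applied to $\A$.
An example is the symmetric algebra $S(\A)$. A morphism $X\to Y$ is any matrix
with entries in the degree completions of the spaces $\LBA(X_m,Y_n)$. A graph
of degree $d$ changes the weight by at most $d$, so matrix products converge.
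A morphism is invertible if its degree $0$ part is.

\subsection{The category $\cL_2$}

To speak of doubles we need duals $Y^*$ with evaluations
$\on{ev}_Y:Y\otimes Y^*\to{\bf 1}$, but no dual bases. There is a standard
symmetric monoidal category which provides this \cite[Section 6]{PS},
\cite[Section 2]{Ri}. Its objects are symbols $X\otimes Y^*$ with $X,Y\in\LBA$.
The morphisms $X\otimes Y^*\to X'\otimes Y'^*$ are spanned by bilinear symbols
$$
\langle u|v\rangle=(\id\otimes\on{ev}_Z\otimes\id)\circ(u\otimes v^*),\qquad
u:X\to X'\otimes Z,\quad v:Z\otimes Y'\to Y,
$$
subject to $\langle(\id\otimes w)u|v\rangle=\langle u|v(w\otimes\id)\rangle$ for
all morphisms $w$ of $\LBA$. Omitting permutations of factors, the operations are
$$
\langle u'|v'\rangle\circ\langle u|v\rangle
=\langle(u'\otimes\id)u\,|\,v(\id\otimes v')\rangle,\qquad
\langle u|v\rangle\otimes\langle u'|v'\rangle
=\langle u\otimes u'|v\otimes v'\rangle .
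$$
The degree of $\langle u|v\rangle$ is $\deg u+\deg v$, and $\A,\A^*$ have weight
$1$. A morphism of degree $d$ raises the weight by at most $d$, so we may
complete as before. We call the result $\cL_2$.

\emph{Transposition} is the map
$$
\cL_2(X\otimes Y^*,X'\otimes Y'^*)\to\cL(X\otimes Y',X'\otimes Y),\qquad
\langle u|v\rangle\mapsto(\id\otimes v)(u\otimes\id).
$$
It is bijective if $Y'={\bf 1}$, with inverse $w\mapsto\langle w|\id\rangle$,
and if $X'={\bf 1}$, with inverse $w\mapsto\langle\id|w\rangle$. In particular
$\cL_2$ contains $\cL$ and its opposite category. The image of transposition is
the biprop ${\bf LBA}_2$ of \cite{EG}: graphs with no oriented path from $Y'$ to
$X'$, composed by gluing. Transposition takes our composition to gluing, so
every identity in $\cL_2$ holds in ${\bf LBA}_2$.

We write morphisms by means of dummy elements and Sweedler's notation,
$\Delta(h)=h_1\otimes h_2$ and $\delta(x)=x'\otimes x''$. These formulas are
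only abbreviations for composites of morphisms.

\subsection{Quantization functors}\label{ss:Q}

A \emph{quantization functor} $Q$ is a bialgebra structure $Q(\A)$ on the object
$S(\A)$ of $\cL$, that is, a prop morphism $\on{Bialg}\to S({\bf LBA})$, such that:
\begin{itemize}
\item[(a)] in degree $0$ it is the usual bialgebra structure of a symmetric algebra;
\item[(b)] in degree $1$, the component $\A\otimes\A\to\A$ of $m-m^{op}$ is
$\mu$, and the component $\A\to\A\otimes\A$ of $\Delta-\Delta^{op}$ is $\delta$.
\end{itemize}
By (G1), the unit and counit are the usual ones. Two bialgebra structures on
one object are \emph{equivalent}, written $\simeq$, if they are related by an
isomorphism which is the identity in degree $0$. In the terms of \cite{EG}, they
then differ by an inner automorphism.

Let $H,K$ be the bialgebras given by two quantization functors, and let
$\vp:H\to K$ be a morphism of $\cL$ with $\vp(1)=1$. There is a unique $\bvp$ with
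\begin{equation}\label{inverse}
\vp(h_2)\bvp(h_1)=\bvp(h_2)\vp(h_1)=\ve(h)1.
\end{equation}
Indeed, $h\mapsto\ve(h)1-\vp(h)$ vanishes in weight $0$. So its $n$th convolution
power has degree $\ge n-m$ on $S^m(\A)$, and the geometric series converges.
In the same way $H$ has an antipode $s$, and $\overline{\id}=s^{-1}$.

Let $\G$ be one of the Lie bialgebras constructed below, in $\cL_2$ or in the
category $\cL[\tau]$ of Section 2. Its cobracket will have no term of degree $0$,
so a graph with $j$ cobrackets gives on $\G$ a morphism of degree $\ge j$. By
(G2), substituting $\G$ for $\A$ is then a well-defined symmetric monoidal
functor on $\cL$. This defines $Q(\G)$, functorially in $\G$.

\subsection{Duals and doubles}

The operations $op$, $cop$ and $*$, on Lie bialgebras or on bialgebras, generate
the dihedral group $D_4$. We identify $S(\A^*)$ with $S(\A)^*$ so that the usual
bialgebra structures are dual to each other. Conditions (a) and (b) are
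invariant, so $D_4$ acts on quantization functors, preserving equivalence, by
$$
Q^\theta(\A)=Q(\A^\theta)^{\theta^{-1}}.
$$
In $K^{*cop}$ we have $(fg)(k)=f(k_1)g(k_2)$ and $f_1(k)f_2(l)=f(lk)$.

Put $\B=\A^{*cop}$. The double $\DD(\A)=\A\oplus\B$ has $\A$ and $\B$ as Lie
sub-bialgebras, and
\begin{equation}\label{lie:double}
[\xi,x]=x'\,\xi(x'')+\xi([x,?]),\qquad x\in\A,\ \xi\in\B.
\end{equation}
It is a Lie bialgebra in $\cL_2$, by the usual verification. Indeed, the
components of the axioms with values in a tensor power of $\A$ or of $\B$ may be
checked after transposition, where they become the axioms of $\A$. Up to
permutations, there remains only the component $\B\otimes\A\to\A\otimes\B$ of the
cocycle identity. It has two terms, $\pm\langle\delta|\mu\rangle$, which cancel.

For $H=Q(\A)$, the double $D(H)$ is the coalgebra $H\otimes H^{*cop}$ in $\cL_2$,
with the product determined by those of the factors, by $hf=h\otimes f$, and
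by\footnote{This is the formula of \cite[Section 3.2]{EG}, where the antipode
must be read as its inverse for the counit to be multiplicative.}
\begin{equation}\label{hopf:double}
fh=h_2\otimes f\big(h_3\,?\,s^{-1}(h_1)\big).
\end{equation}
Its underlying object is $S(\A)\otimes S(\A^*)=S(\DD(\A))$.

\section{Cancellation properties of quantization functors}

Let $\cL[\tau]$ be the category of objects $X\oplus\tau X'$ with $X,X'\in\cL$.
Its morphisms are pairs of morphisms, and its tensor product is computed with
$\tau^2=0$.

Let $\G$ be the Lie algebra in $\cL[\tau]$ obtained by freely adjoining to $\A$
an element $y:\tau{\bf 1}\to\G$. Explicitly, $\G=\A\ltimes\tau U(\A)$, where
$U(\A)$ is $S(\A)$ with the PBW product, $\A$ acts by left multiplication, and
$y=\tau1$. A cocycle $\G\to\wedge^2\G$ is the same as a Lie algebra section of
$\G\ltimes\wedge^2\G\to\G$. So $\delta$ extends uniquely to a cocycle with
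$\delta(y)=0$, and this extension has no term of degree $0$. Its co-Jacobi
expression is a cocycle $\G\to\wedge^3\G$ which kills $\A$ and $y$, hence is
zero. Thus $\G$ is a Lie bialgebra. (Its $\tau$-part is the Verma module of
\cite{EK2}.)

Let $H,K$ be the bialgebras given by two quantization functors. Substituting
$\G$ for $\A$ turns $K$ into a bialgebra $K(\G)=K\oplus\tau K'$. Here $K'$ is a
$K$-bimodule in $\cL$, and it contains $y$.

\begin{lemma}\label{lem:free}
The morphism $K\otimes K\to K'$, $u\otimes v\mapsto uyv$, is invertible.
\end{lemma}

\begin{proof}
It suffices to treat the degree $0$ part. So we may take $\A$ to be a vector
space $V$ with zero bracket and cobracket. Then $\G=V\ltimes\tau S(V)$ has zero
cobracket, and only graphs without cobrackets contribute to the product of
$K(\G)$. By (a), $K(\G)$ is therefore a filtered algebra with associated graded
algebra $S(\G)$. By (G3) and (b), the commutator of two elements of $\G$ is their
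bracket. The PBW theorem gives $K(\G)=U(\G)$. This algebra is obtained from
$U(V)$ by freely adjoining $y$, so its $\tau$-part is the free $U(V)$-bimodule
on $y$.
\end{proof}

In any identity of $\cL$ with an input $k\in K$, we may now \emph{put $k=y$}.
This means that we substitute $\G$ for $\A$, restrict this input to $y$, and
restrict all other inputs to their $\tau$-free parts.

\begin{lemma}\label{lem:cancel}
Let $X,Y$ be objects of $\cL$.

{\rm(i)} A morphism $X\to Y\otimes K\otimes K$, $x\mapsto z\otimes u\otimes v$,
is determined by the morphism
$$X\otimes K\to Y\otimes K,\qquad x\otimes k\mapsto z\otimes ukv.$$

{\rm(ii)} A morphism $\alpha:H\otimes H\otimes X\to Y$ is determined by the morphism
$$H\otimes X\to H\otimes Y,\qquad
h\otimes x\mapsto h_2\otimes\alpha(h_1\otimes h_3\otimes x).$$
\end{lemma}

\begin{proof}
For (i), put $k=y$ and apply Lemma \ref{lem:free}. Reversing all graphs is an
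anti-automorphism of $\cL$. It turns (ii) for $Q(\A)$ into (i) for $Q^*(\A)$.
\end{proof}

\section{Compatibility of quantization functors with duals and doubles}

\begin{thm}\label{thm:main}
Every quantization functor $Q$ satisfies, in $\cL_2$,
$$
{\rm(i)}\quad Q(\A^{*cop})\simeq Q(\A)^{*cop},\qquad\qquad
{\rm(ii)}\quad Q(\DD(\A))\simeq D(Q(\A)).
$$
\end{thm}

Part (ii) is \cite[Theorem 3.1]{EG} without its hypothesis on $Q$. The
isomorphism in (ii) gives the element called $\Lambda$ there.

Throughout this section, $H=Q(\A)$, $K=Q^{*cop}(\A)$ and $E=Q(\DD(\A))$.
Thus $Q(\B)=K^{*cop}$.

\subsection{Factorization of $E$}

The inclusions of $\A$ and $\B$ make $H$ and $K^{*cop}$ sub-bialgebras of $E$.
So the product $H\otimes K^{*cop}\to E$ is a coalgebra morphism. It is the
identity in degree $0$, hence invertible. We use it to identify $E$ with
$H\otimes K^{*cop}$.

\begin{lemma}\label{lem:pair}
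There are, in $\cL$, a left action $h\otimes k\mapsto h\act k$ of the algebra $H$
on $K$, and a right coaction $h\mapsto h^0\otimes h^1$ of the coalgebra $K$ on
$H$, such that
\begin{gather}
fh=(h_1)^0\otimes f\big((h_2\act\,?)\,(h_1)^1\big)\quad\text{in }E,\label{cross}\\
(h_1)^0\otimes(h_2\act k)\,(h_1)^1=(h_2)^0\otimes(h_2)^1\,(h_1\act k).\label{link}
\end{gather}
In degree $1$, the component $\A\otimes\A\to\A$ of $\act$ is $\mu$.
\end{lemma}

\begin{proof}
Define $p:E\to K^*$ and $q:E\to H$ by $p(hf)=\ve(h)f$ and $q(hf)=h\,\ve(f)$. By
transposition, there are unique morphisms of $\cL$ such that
$$
p(fh)(k)=f(h\act k),\qquad q(fh)=h^0f(h^1).
$$
For $e\in E$ we have $p(he)=\ve(h)p(e)$, whence $p(eh)=p(p(e)h)$. The identities
$p(fhh')=p(p(fh)h')$ and $p(f)=f$ say that $\act$ is a left action. Symmetrically,
the identities $q(ff'h)=q(fq(f'h))$ and $q(h)=h$ are the axioms of a right coaction.

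As $E$ is a tensor product of coalgebras,
$e=q(e_1)\otimes p(e_2)=q(e_2)\otimes p(e_1)$. Take $e=fh$ and use
$f_1(k)f_2(l)=f(lk)$. The first equality becomes (\ref{cross}), and the transpose
of the second becomes (\ref{link}).

Finally, let $x\in\A$ and $\xi\in\B$. Since $p(x\xi)=0$, we have
$p(\xi x)=p(\xi x-x\xi)$. The commutator vanishes in degree $0$, and the degree
$0$ part of $p$ is the projection $S(\A\oplus\B)\to S(\B)$. By (b) and
(\ref{lie:double}), the component of $p(\xi x)$ in $\B$ is therefore
$\xi([x,?])$ in degree $1$.
\end{proof}

\subsection{Construction of an isomorphism $\vp:H\to K$}

By Lemma \ref{lem:free}, we can define $\pi:K'\to K$ by $\pi(uyv)=u\,\ve(v)$. Set
$$
\vp(h)=\pi(h\act y).
$$
This is a morphism $H\to K$ of $\cL$ with $\vp(1)=1$. Let $\bvp$ be as in
(\ref{inverse}). Then $\bvp(1)=1$, and $\ve\vp=\ve\bvp=\ve$ by (G1).

\begin{lemma}\label{lem:inner}
We have
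\begin{equation}\label{inner}
h^0\otimes h^1=h_2\otimes\vp(h_3)\bvp(h_1),\qquad
h\act k=\vp(h_2)\,k\,\bvp(h_1).
\end{equation}
\end{lemma}

\begin{proof}
Put $k=y$ in (\ref{link}) and apply $\id\otimes\pi$. Since $h^0\ve(h^1)=h$, we get
$$
h_1\otimes\vp(h_2)=(h_2)^0\otimes(h_2)^1\vp(h_1).
$$
Hence
$h^0\otimes h^1=(h_3)^0\otimes(h_3)^1\vp(h_2)\bvp(h_1)=h_2\otimes\vp(h_3)\bvp(h_1)$,
which is the first formula. Inserting it in (\ref{link}) gives
$$
h_2\otimes(h_4\act k)\,\vp(h_3)\bvp(h_1)=h_3\otimes\vp(h_4)\bvp(h_2)\,(h_1\act k).
$$
By Lemma \ref{lem:cancel}(ii), for independent inputs $g,h\in H$,
$$
(h_2\act k)\,\vp(h_1)\bvp(g)=\vp(h)\bvp(g_2)\,(g_1\act k).
$$
At $g=1$ this reads $(h_2\act k)\vp(h_1)=\vp(h)k$. Hence
$h\act k=(h_3\act k)\vp(h_2)\bvp(h_1)=\vp(h_2)k\bvp(h_1)$.
\end{proof}

\begin{lemma}\label{lem:iso}
The morphism $\vp$ is a bialgebra morphism, equal to the identity in degree $0$.
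\end{lemma}

\begin{proof}
By (\ref{inner}), the axiom $(hh')\act k=h\act(h'\act k)$ reads
$$
\vp(h_2h'_2)\,k\,\bvp(h_1h'_1)=\vp(h_2)\vp(h'_2)\,k\,\bvp(h'_1)\bvp(h_1).
$$
Cancel $k$ by Lemma \ref{lem:cancel}(i), and apply $\id\otimes\ve$. This gives
$\vp(hh')=\vp(h)\vp(h')$. The coassociativity of the coaction reads
$$
h_2\otimes\Delta(\vp(h_3))\,\Delta(\bvp(h_1))
=h_3\otimes\vp(h_4)\bvp(h_2)\otimes\vp(h_5)\bvp(h_1).
$$
By Lemma \ref{lem:cancel}(ii),
$\Delta(\vp(h))\Delta(\bvp(g))=\vp(h_1)\bvp(g_2)\otimes\vp(h_2)\bvp(g_1)$.
At $g=1$ this gives $\Delta(\vp(h))=\vp(h_1)\otimes\vp(h_2)$.

The degree $0$ part of $\vp$ is thus a weight-preserving algebra endomorphism of
$S(\A)$. It acts on $\A$ by a scalar $c$, and we must show that $c=1$. Work modulo
graphs containing a cobracket, and let $x\in\A$. By (G3), $x$ is primitive and
$\vp(x)=cx$, so $\bvp(x)=-cx$. Now (\ref{inner}) gives $x\act k=c(xk-kx)$. By
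condition (b) for $K$ and the last statement of Lemma \ref{lem:pair},
$c\mu=\mu$. So $c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:iso}, the map $\vp^*:f\mapsto f\circ\vp$ is an equivalence from
$Q(\A^{*cop})=K^{*cop}$ to $H^{*cop}$. This proves (i).

Insert (\ref{inner}) in (\ref{cross}). In $E$ we obtain
$$
fh=h_2\otimes f\big(\vp(h_5)\,?\,\bvp(h_4)\vp(h_3)\bvp(h_1)\big)
=h_2\otimes f\big(\vp(h_3)\,?\,\bvp(h_1)\big).
$$
Since $\vp$ is multiplicative, $\bvp=\vp\circ s^{-1}$, and $\id\otimes\vp^*$
carries this rule to (\ref{hopf:double}). It also respects the coproducts and the
products of the two factors. So $\id\otimes\vp^*:E\to D(H)$ is an equivalence,
which proves (ii). \qed

\section{Applications}

\subsection{The dihedral symmetry of the Etingof--Kazhdan functors}

Let $\on{sgn}:D_4\to\{\pm1\}$ take $op$, $cop$ and $*$ to $-1$. Let $-1$ act on
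associators by $\Phi\mapsto\Phi'$, where $\Phi'(A,B)=\Phi(-A,-B)$.

We recall the definition of $Q_\Phi$ from \cite[Part II]{EK1} and \cite{EK2}.
(The variant used in \cite{EG} is equivalent to it \cite{En2}.)
The Drinfeld--Yetter modules over $\A$ form a braided monoidal category. Its
associativity constraint is $\Phi(t_{12},t_{23})$ and its braiding is
$\beta=(21)\circ e^{t/2}$, where the Casimir operator $t$ is bilinear in the action
and the coaction. We omit associativity constraints from formulas. The module $M$
induced from the trivial comodule is a cocommutative coalgebra in this category.
The module $N$ coinduced from the trivial module is a commutative algebra. The
object $F(V)=\on{Hom}(M,N\otimes V)$ is canonically the underlying object of $V$,
and $F$ has the tensor structure
$$
J(v\otimes w)=(m_N\otimes\id)\circ\beta_2\circ(v\otimes w)\circ\Delta_M,
$$
where $\beta_i$ braids the factors $i$ and $i+1$. (The argument below is the same
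for the opposite convention on this crossing.) Then $Q_\Phi(\A)=F(M)$. Its product
is composition of maps $M\to N\otimes M$ followed by $m_N$, and its coproduct is
$J^{-1}\circ F(\Delta_M)$.

\begin{thm}[{\cite[Theorem 2.1]{EG}}]
For all $\theta\in D_4$, we have
$Q_\Phi(\A^\theta)\simeq Q_{\on{sgn}(\theta)\cdot\Phi}(\A)^\theta$.
\end{thm}

\begin{proof}
The kernel of $\on{sgn}$ is generated by $*cop$. By Theorem \ref{thm:main}(i), it
acts trivially on equivalence classes of quantization functors. So it suffices to
treat $\theta=cop$. This case is quoted in \cite{EG} from \cite{EH}; here is a
direct check.

Changing the sign of the coaction identifies Drinfeld--Yetter modules over
$\A^{cop}$ with those over $\A$. It preserves $M$, $N$ and $F$, and takes $t$ to
$-t$. So $Q_\Phi(\A^{cop})$ is given by the construction of $Q_{\Phi'}(\A)$, with
$\beta$ replaced by its inverse. The product is unchanged. Let $\tilde J$ be the new
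tensor structure. Since $M$ is cocommutative, naturality of the braiding gives
$$
(w\otimes v)\circ\Delta_M
=(\beta_2\beta_3\beta_1\beta_2)^{-1}\circ(v\otimes w)\circ\Delta_M.
$$
Apply $(m_N\otimes\id)\circ\beta_2$. Since $N$ is commutative, we get
$J(w\otimes v)=F(\beta^{-1})\tilde J(v\otimes w)$. Hence
$$
\tilde J^{-1}\circ F(\Delta_M)=(21)\circ J^{-1}\circ F(\beta^{-1}\Delta_M)
=(21)\circ J^{-1}\circ F(\Delta_M).
$$
Thus $Q_\Phi(\A^{cop})=Q_{\Phi'}(\A)^{cop}$.
\end{proof}

\subsection{Strict compatibility with duality}

The next statement recovers \cite[Proposition 2.1]{EG}. We did not need it above.

\begin{prop}
Every quantization functor $Q$ is equivalent to a quantization functor $Q'$ such
that $Q'(\A^{*cop})=Q'(\A)^{*cop}$.
\end{prop}

\begin{proof}
Let $G$ be the group of automorphisms of the object $S(\A)$ which are the identity
in degree $0$. It is complete for the filtration by degree, and the successive
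quotients are vector spaces. The element $\sigma=*cop$, of order $4$, acts on $G$
by substitution, transposition and inversion. The group
$G\rtimes\langle\sigma\rangle$ then acts on quantization functors.

By Theorem \ref{thm:main}(i), some $\gamma\in G\sigma$ fixes $Q$. So
$\exp(n\log\gamma^4)\in G$ fixes $Q$ for all $n\in\ZZ$. In each degree this is a
polynomial condition on $n$, so it holds for $n=-1/4$. The resulting element $r$
commutes with $\gamma$. Hence $r\gamma$ fixes $Q$, and $(r\gamma)^4=1$. As
$H^1(\ZZ/4\ZZ,-)$ vanishes on vector spaces, we find, degree by degree, an element
$g\in G$ with $g(r\gamma)g^{-1}=\sigma$. Then $\sigma$ fixes $Q'=gQ$.
\end{proof}

\end{document}
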